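\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\Dh{D_t^{1/2}}
\def\Md{\mathcal{M}_{dy}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Function spaces for the half-time derivative estimate]{Parabolic equations with a half-time derivative: the exact class of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Kim proved $L_p$-estimates for divergence form parabolic equations with a half-order time derivative among the data. We determine all Banach function spaces in which their estimate holds: one explicit maximal operator has to be bounded on the space and on its associate space. This condition is necessary for every operator with measurable coefficients. It is sufficient for a class of coefficients that contains both classes of Jung and Kim and allows rough dependence on time together with rough moving layers. For weighted $L_p$ spaces it becomes a testing condition, which some parabolic $A_p$ weights fail.
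\end{abstract}

\maketitle

\section{Introduction}

We consider the equation
\begin{equation}\label{eq}
\cP_\lambda u:=u_t-D_i(a_{ij}D_ju)+\lambda u=\Dh h+D_ig_i+f\quad\text{in }\bR^{d+1},
\end{equation}
and ask for which Banach function spaces $\cX$ its solutions satisfy
\begin{equation}\label{est}
\|\Dh u\|_\cX+\|Du\|_\cX+\sqrt\lambda\|u\|_\cX\le N\big(\|h\|_\cX+\|g\|_\cX+\lambda^{-1/2}\|f\|_\cX\big)
\end{equation}
for all large $\lambda$.

The case $\cX=L_2$ goes back to Kaplan \cite{Ka}. Jung and Kim \cite[Theorems 2.7 and 2.9]{JK} proved \eqref{est} and unique solvability in $L_p$, $1<p<\infty$. Their coefficients are measurable either in $t$ or in $x_1$, with small mean oscillation in the other variables. For coefficients measurable in $t$, Dong, Jung and Kim \cite{DJK} extended this to mixed norms with product weights $\omega_1(x)\omega_2(t)$, where both factors are Muckenhoupt weights. They also treated the conormal problem in Reifenberg flat cylinders. We know of no result on \eqref{est} for general space-time weights, and of no necessary condition.

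We answer the question completely. Set
\begin{equation}\label{defT}
A_rf(t,x)=\int_\bR\frac{r}{(r^2+|t-s|)^{3/2}}\fint_{B_r(x)}f(s,y)\,dy\,ds,
\qquad \cT f=\sup_{0<r\le1}A_r|f|.
\end{equation}
Then \emph{the theorems of Jung and Kim hold in $\cX$ if and only if $\cT$ is bounded on $\cX$ and on its associate space $\cX'$} (Theorems \ref{suff} and \ref{nec}). The necessity holds for each individual operator, with no regularity of the coefficients.

The answer differs from what the usual theory suggests. Without half-time derivatives, one has estimates for all parabolic $A_p$ weights \cite{DK3}. The weight $(|t|^{1/2}+|x|)^\mu$ belongs to $A_p$ when $-d-2<\mu<(d+2)(p-1)$. Within this range, \eqref{est} holds exactly when
\[
-p-2<\mu<3p-2
\]
(Theorem \ref{weights}). So \eqref{est} fails for some $A_p$ weights whenever $d>\min(p,p')$, even for the heat equation.

We also weaken the assumption on the coefficients. On each small cylinder, after a rotation, they need only be close in mean to a measurable matrix function of $(t,x_1)$ whose first entry has the form
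\[
\alpha(t)\,\beta(x_1-\varphi(t)).
\]
Here $\alpha$ and $\beta$ are measurable, and $\varphi$ has a small $C^{1/2}$ seminorm. When $\varphi=0$ and one factor is constant, such coefficients are familiar from the usual $L_p$ theory \cite{Kr1,DK1,DK2}. Some assumption is needed: Dong and Li \cite{DL}, extending Krylov \cite{Kr2}, gave counterexamples for every $p\ne2$ with coefficients measurable in $(t,x_1)$. We do not claim that our assumption is the weakest possible. We treat real scalar equations in the whole space, so the boundary results of \cite{DJK} are not covered.

The proof of sufficiency combines Rubio de Francia's iteration \cite{GR} with the level set method of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}. Averages over cylinders stretched in time, as in \eqref{defT}, occur in \cite{ABES,JK}. In \cite{JK} they are bounded by the strong maximal function. We use instead a pointwise inequality that reduces $\cT$ to single scales (Lemma \ref{point}).

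The model for the necessity is Rutsky's theorem \cite{Ru} that the Riesz transforms are bounded on $\cX$ exactly when the Hardy--Littlewood operator is bounded on $\cX$ and $\cX'$. The idea of passing from $\cX$ to weights by Grothendieck's inequality and a separation argument is taken from \cite{Ru,KLW,Ni}. With rough coefficients there is no pointwise lower bound for the kernel of $g\mapsto Du$. In its place we use the fact that $\Dh u$ has a sign before a nonnegative solution is switched on.

Section \ref{s2} states the results, and Section \ref{s3} collects the tools. Sections \ref{s4} and \ref{s5} treat equations without half-time derivatives. The three theorems are proved in Sections \ref{s6}, \ref{s7}, and \ref{s8}.

\section{Notation and main results}\label{s2}

For $X=(t,x)\in\bR^{d+1}$ let $\|X\|=|t|^{1/2}+|x|$ and $Q_r(X)=(t-r^2,t+r^2)\times B_r(x)$. We write $Q_r=Q_r(0)$, $(f)_E$ for the mean of $f$ over $E$, and
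\[
\Psi_r(t,x)=r^{-d-2}\Psi(t/r^2,x/r),\qquad \kappa_r(t)=r(r^2+|t|)^{-3/2}.
\]
A \emph{cube of side $\rho$} is a translate of $[0,\rho^2)\times[0,\rho)^d$. For $k\ge0$ let $r_k=2^{-k}$, and let $\bC_k$ be the partition of $\bR^{d+1}$ into cubes of side $r_k$ with corners in $r_k^2\mathbb Z\times r_k\mathbb Z^d$. These are the \emph{dyadic cubes}. The function $\bE_kf$ equals $(f)_Q$ on each $Q\in\bC_k$, and
\[
\Md f=\sup_{k\ge0}\bE_k|f|,\qquad \cM f(X)=\sup_{0<r\le4d}(|f|)_{Q_r(X)},\qquad \cM_qf=(\cM|f|^q)^{1/q}.
\]
Powers of $A_r$ dominate wider kernels of the same shape. If $|\Psi|\le C(1+|t|)^{-3/2}1_{|x|\le C}$, then
\begin{equation}\label{dom}
|\Psi_r|*|f|\le NA_r^n|f|
\end{equation}
with $n$ and $N$ depending only on $d$ and $C$.

A \emph{Banach function space} is a Banach space $\cX\subset L_{1,\mathrm{loc}}(\bR^{d+1})$ that contains the indicators of bounded measurable sets and has the following properties.
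\begin{itemize}
\item If $|f|\le|g|$ and $g\in\cX$, then $f\in\cX$ and $\|f\|_\cX\le\|g\|_\cX$.
\item (Fatou property) If $0\le f_n\uparrow f$ and $\sup\|f_n\|_\cX<\infty$, then $f\in\cX$ and $\|f\|_\cX=\sup\|f_n\|_\cX$.
\end{itemize}
The associate space $\cX'$ has the norm $\sup\{\int|fg|:\|f\|_\cX\le1\}$. By the Lorentz--Luxemburg theorem, $\cX''=\cX$ isometrically.

Given $p\in(1,\infty)$, a \emph{weight} is a function $\omega>0$ such that $\omega$ and $\sigma=\omega^{-1/(p-1)}$ are locally integrable. The norm of $L_p(\omega)$ is $\|f\|_{p,\omega}=(\int|f|^p\omega)^{1/p}$, and its associate space is $L_{p'}(\sigma)$.

\begin{definition}
A Banach function space $\cX$ is \emph{admissible with constant $K$} if $\cT$ has norm at most $K$ on both $\cX$ and $\cX'$.
\end{definition}

For $\zeta\in C_0^\infty(\bR^{d+1})$,
\[
\Dh\zeta(t,x)=\frac1{\sqrt{8\pi}}\int_\bR\frac{\zeta(t+\ell,x)-\zeta(t,x)}{|\ell|^{3/2}}\,d\ell .
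\]
If $\cX$ is admissible, then $|\Dh\zeta|\le N\cT^n1_{Q_1}\in\cX'$ for some $N$ and $n$. So each $u\in\cX$ defines a distribution $\Dh u:\zeta\mapsto\int u\,\Dh\zeta$. Let
\[
H_\cX^{1/2,1}=\{u:u,\ Du,\ \Dh u\in\cX\}.
\]
Equation \eqref{eq} is understood in the sense of distributions. For $\cX=L_p$ this agrees with \cite{JK}, by Lemma 3.6(4) there.

The matrix $a=(a_{ij})$ is always real and measurable, and for some $\delta\in(0,1]$
\begin{equation}\label{ell}
a\xi\cdot\xi\ge\delta|\xi|^2,\qquad|a\xi|\le\delta^{-1}|\xi|\qquad(\xi\in\bR^d).
\end{equation}
For $\lambda>0$ and $h,g,f\in L_2$, equation \eqref{eq} has exactly one solution with $u,Du\in L_2$, and it satisfies \eqref{est} in $L_2$; see \cite[Theorem 4.1]{JK}. We call it the \emph{$L_2$-solution}.

\begin{assumption}[$\gamma$]\label{ass}
There is $R_0\in(0,1]$ with the following property. For each cylinder $Q_r(X)$ with $r\le R_0$, there are
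\begin{itemize}
\item an orthonormal spatial coordinate system,
\item a function $\varphi$ on $\bR$ with $|\varphi(t)-\varphi(s)|\le\gamma|t-s|^{1/2}$,
\item a measurable matrix $\bar a(t,x_1)$ satisfying \eqref{ell}, with $\bar a_{11}=\alpha(t)\beta(x_1)$,
\end{itemize}
such that, in these coordinates,
\begin{equation}\label{close}
\fint_{Q_r(X)}|a(s,y)-\bar a(s,y_1-\varphi(s))|\,dy\,ds\le\gamma .
\end{equation}
\end{assumption}

\begin{remark}
Up to dimensional factors in $\gamma$ and $\delta$, Assumptions 2.3 and 2.5 of \cite{JK} imply Assumption \ref{ass}. Take $\varphi=0$, and $\beta=1$ or $\alpha=1$ respectively. Our assumption holds for every $\gamma$ if $a=\alpha(t)\beta(x_1-\varphi(t))I$ and $\varphi$ is H\"older continuous with exponent greater than $1/2$. Already $(2+\operatorname{sgn}t)(2+\operatorname{sgn}x_1)I$ satisfies neither assumption of \cite{JK} for small $\gamma$.
\end{remark}

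\begin{theorem}\label{suff}
Let $\cX$ be admissible with constant $K$. There are positive constants $\gamma$ and $N$, depending only on $d,\delta,K$, such that under Assumption \ref{ass} $(\gamma)$ the following holds for $\lambda\ge\lambda_0=\lambda_0(d,\delta,K,R_0)$.

For all $h,g_i,f\in\cX$, equation \eqref{eq} has a unique solution $u\in H^{1/2,1}_\cX$, and $u$ satisfies \eqref{est}. If the data also belong to $L_2$, then $u$ is the $L_2$-solution.
\end{theorem}

\begin{theorem}\label{nec}
Let $\cX$ be a Banach function space, and let $a$ be any measurable matrix satisfying \eqref{ell}. Suppose that there are $\lambda_0,N_0>0$ such that the $L_2$-solution of \eqref{eq} satisfies \eqref{est} with $N=N_0$, for all $\lambda\ge\lambda_0$ and all bounded, compactly supported data. Then $\cX$ is admissible, with a constant depending only on $d,\delta,\lambda_0,N_0$.
\end{theorem}

For a ball $B\subset\bR^d$, put $\omega_B(t)=\fint_B\omega(t,x)\,dx$, and define $\sigma_B$ in the same way.

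\begin{theorem}\label{weights}
For $1<p<\infty$ and a weight $\omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $L_p(\omega)$ is admissible.
\item[(ii)] The operators $A_r$, $0<r\le1$, are uniformly bounded on $L_p(\omega)$.
\item[(iii)] There is $K$ such that, for all balls $B$ of radius $r\le2$ and all bounded intervals $I$,
\[
\int_I\big(\kappa_r*(\sigma_B1_I)\big)^p\omega_B\le K\int_I\sigma_B,
\qquad
\int_I\big(\kappa_r*(\omega_B1_I)\big)^{p'}\sigma_B\le K\int_I\omega_B .
\]
\end{enumerate}
For $\omega=\|X\|^\mu$ with $-d-2<\mu<(d+2)(p-1)$, these conditions hold if and only if $-p-2<\mu<3p-2$.
\end{theorem}

\begin{remark}
Up to a constant, $\cT$ is dominated by the composition of the Hardy--Littlewood operators in $t$ and in $x$. So $L_p$ is admissible, and Theorem \ref{suff} contains the two main theorems of \cite{JK}. By the weighted vector-valued maximal inequality \cite{GR}, the weighted mixed-norm spaces of \cite{DJK} are admissible too, with either order of integration.
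\end{remark}

\section{Auxiliary results}\label{s3}

We use the following classical facts, which need only \eqref{ell}; see \cite{Ar,LSU}. The constants depend only on $d$ and $\delta$.

If $\cP_\lambda v=\dv g$ in $Q_4$ with $\lambda\ge0$ and $v,Dv\in L_2(Q_4)$, then
\begin{equation}\label{sup}
\sup_{Q_2}|v|\le N\|v\|_{L_1(Q_4)}+N\|g\|_{L_{d+3}(Q_4)}.
\end{equation}
If moreover $g=0$ and $\lambda=0$, then for some constant $c$
\begin{equation}\label{poin}
\|v-c\|_{L_1(Q_4)}\le N\|Dv\|_{L_1(Q_4)}.
\end{equation}
The $L_2$-solution of $\cP_\lambda u=f$ is $u(X)=\int_{s<t}e^{-\lambda(t-s)}\Gamma(X,Y)f(Y)\,dY$, where $Y=(s,y)$ and
\begin{equation}\label{aron}
N^{-1}e^{-N|x-y|^2/(t-s)}\le(t-s)^{d/2}\,\Gamma(X,Y)\le Ne^{-|x-y|^2/(N(t-s))}.
\end{equation}

\begin{lemma}\label{point}
Let $1<p<\infty$ and $f\in L_{1,\mathrm{loc}}$. There are functions $F_j\ge0$ such that
\[
\sum_{j\ge0}F_j^p=(\Md f)^p,\qquad
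\cT f\le N\Big(\sum_{j\ge0}(A_{r_j}^nF_j)^p\Big)^{1/p},
\]
where $n$ and $N$ depend only on $d$.
\end{lemma}

\begin{proof}
Let $M_j=\max_{i\le j}\bE_i|f|$, $M_{-1}=0$, and $F_j=(M_j^p-M_{j-1}^p)^{1/p}$. The first identity is then clear. Fix $X=(t,x)$ and set
\[
\phi_j(s)=\sup_{|y-x|\le r_j}F_j(s,y),\qquad b_j=\int\kappa_{r_j}(t-s)\phi_j(s)\,ds .
\]
Since $F_j$ is constant on the cubes of $\bC_j$, \eqref{dom} gives $b_j\le NA_{r_j}^nF_j(X)$. For the same reason, $\phi_j(s)\le Nb_j$ if $|t-s|\le r_j^2$. If $|t-s|>r_j^2$ and $j\le k$, then $\kappa_{r_k}(t-s)\le N2^{j-k}\kappa_{r_j}(t-s)$.

Let $r_{k+1}<r\le r_k$. The kernel $\kappa_r$ varies by a bounded factor on intervals of length $r_k^2$, and $\bE_k|f|\le M_k$. Hence
\begin{align*}
A_r|f|(X)&\le N\int\kappa_{r_k}(t-s)\Big(\sum_{j\le k}\phi_j(s)^p\Big)^{1/p}ds\\
&\le N\Big(\sum_jb_j^p\Big)^{1/p}+N\sum_{j\le k}2^{j-k}b_j .
\end{align*}
In the second step we split the sum according to whether $|t-s|\le r_j^2$. The last term is at most $N\sup_jb_j$.
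\end{proof}

\begin{lemma}\label{wt}
Suppose that $A_r$ has norm at most $K$ on $L_p(\omega)$ for all $r\le1$. Then $L_p(\omega)$ is admissible with a constant depending only on $d,p,K$. Moreover, for every cube or cylinder $Q$ of side or radius at most $R$,
\begin{equation}\label{Ap}
(\omega)_Q(\sigma)_Q^{p-1}\le N(d,p,K,R).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dom}, the map $f\mapsto(f)_Q1_Q$ is bounded on $L_p(\omega)$. Taking $f=\sigma1_Q$ gives \eqref{Ap}. By Muckenhoupt's theorem, $\Md$ is then bounded on $L_p(\omega)$. Lemma \ref{point} gives
\[
\|\cT f\|_{p,\omega}^p\le N\sum_j\|F_j\|^p_{p,\omega}=N\|\Md f\|_{p,\omega}^p\le N\|f\|^p_{p,\omega}.
\]
Since $A_r$ is symmetric, the same argument applies to $L_{p'}(\sigma)$.
\end{proof}

Let $p=2$ in Lemma \ref{wt}. The reverse H\"older inequality and Muckenhoupt's theorem have local proofs \cite{GR}. So \eqref{Ap} yields $q\in(1,2)$, $\theta\in(0,1]$ and $N_1$, depending only on $d$ and $K$, such that
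\begin{gather}
\|\cM_qf\|_{2,\omega}\le N_1\|f\|_{2,\omega},\label{Mq}\\
\omega(E)\le N_1(|E|/|Q|)^\theta\omega(Q)\quad\text{for dyadic $Q$ and $E\subset Q$}.\label{Ainf}
\end{gather}
The weights $\min(\omega,L)$ satisfy \eqref{Ap} uniformly in $L>0$. We choose $q,\theta,N_1$ so that \eqref{Mq} and \eqref{Ainf} hold for them as well.

\begin{lemma}\label{level}
Let $\omega$ satisfy \eqref{Ainf}, and let $m\ge1$, $k_0\ge0$, and $U,V,W\ge0$. Suppose that on each $Q\in\bC_k$, $k\ge k_0$, we have $U\le U_1+U_2$, where $U_1,U_2\ge0$,
\[
(U_1^m)_Q^{1/m}\le\inf_QV,\qquad(U_2)_Q\le\inf_QW,
\]
and $U_1=0$ if $k=k_0$. Then, for $s>0$ and $0<\eta<1/2$,
\[
\omega\{U>2s\}\le\omega\{W>\eta s\}+N(d,N_1)\,\eta^\theta\,\omega\{V>\eta^{1/m}s\}.
\]
\end{lemma}

\begin{proof}
Let $E=\{U>2s,\ W\le\eta s\}$, and consider cubes in $\bigcup_{k\ge k_0}\bC_k$. By Chebyshev's inequality, $|E\cap Q|\le2\eta|Q|$ if $Q\in\bC_{k_0}$, and also if $V\le\eta^{1/m}s$ somewhere in $Q$. So the maximal cubes with $|E\cap Q|>2\eta|Q|$ lie in $\{V>\eta^{1/m}s\}$ and satisfy $|E\cap Q|\le2^{d+3}\eta|Q|$. They are disjoint and cover $E$ up to a null set. Apply \eqref{Ainf} and sum.
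\end{proof}

\section{Estimates for homogeneous equations}\label{s4}

In this section $0<\gamma\le1$, the functions $\bar a$ and $\varphi$ are as in Assumption \ref{ass}, and $a^0(t,x)=\bar a(t,x_1-\varphi(t))$.

We need the following result of Dong and Kim \cite{DK1}, in the form given in \cite[Proposition 3.3]{DJK}. If $a=a(t,x_1)$ and $a_{11}$ is independent of $t$, then for all $\lambda>0$ and $1<p<\infty$ equation \eqref{eq} is uniquely solvable in $H^{1/2,1}_{L_p}$, and \eqref{est} holds in $L_p$ with $N=N(d,\delta,p)$. This class of coefficients is convex and contains $I$. Hence the method of continuity in $L_2\cap L_p$ shows that for data in $L_2\cap L_p$ the solution is the $L_2$-solution.

\begin{lemma}\label{model}
Let $2\le p<\infty$, $\lambda>0$, and $\|g\|_2+\|g\|_p\le1$. Let $u$ be the $L_2$-solution of $u_t-\dv(a^0Du)+\lambda u=\dv g$. Then $Du=G'+G''$ with
\[
\|G'\|_2+\|G'\|_p\le N,\qquad\|G''\|_2\le N\gamma,\qquad N=N(d,\delta,p).
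\]
\end{lemma}

\begin{proof}
First let $\varphi=0$. We may assume that $\delta\le\alpha\le\delta^{-1}$. Testing with $u\min(|u|,L)^{p-2}$ and letting $L\to\infty$ gives $\sqrt\lambda\|u\|_p\le N$. In the time variable $\tau=\int_0^t\alpha$,
\[
u_\tau-\dv(\alpha^{-1}\bar aDu)+\lambda u=\dv(\alpha^{-1}g)+\lambda(1-\alpha^{-1})u .
\]
The first entry of $\alpha^{-1}\bar a$ is $\beta(x_1)$. The quoted result gives $\|Du\|_p\le N$, so we can take $G''=0$.

In general, let $Sw(t,x)=w(t,x+\varphi(t)e_1)$. This is the Fourier multiplier $e^{i\xi\varphi(t)}$, where $\xi$ is dual to $x_1$. Put
\[
\varphi^\xi(t)=\xi^2\int_t^{t+\xi^{-2}}\varphi(s)\,ds,
\quad\text{so that}\quad
|\xi|\,|\varphi^\xi-\varphi|\le\gamma,\quad|\partial_t\varphi^\xi|\le\gamma|\xi| .
\]
The multiplier $\tilde S=e^{i\xi\varphi^\xi(t)}$ is unitary on $L_2$, commutes with $D$, and satisfies $\|\tilde S-S\|_{L_2\to L_2}\le\gamma$. For $z=\tilde Su$, the product rule gives
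\[
z_t+\lambda z=\dv\tilde S(a^0Du+g)+D_1z',
\]
where $z'$ is obtained from $z$ by the multiplier $\partial_t\varphi^\xi$. Thus $\|z'\|_2\le\gamma\|D_1u\|_2$. Since $S(a^0Du)=\bar aSDu$ and $\|Du\|_2\le N$, we get
\[
z_t-\dv(\bar aDz)+\lambda z=\dv(Sg+g'),\qquad\|g'\|_2\le N\gamma .
\]
Let $\bar z$ be the $L_2$-solution of this equation with $g'$ omitted. The first case gives $\|D\bar z\|_2+\|D\bar z\|_p\le N$, and the $L_2$-estimate gives $\|Dz-D\bar z\|_2\le N\gamma$. Take $G'=S^{-1}D\bar z$.
\end{proof}

\begin{lemma}\label{local}
Let $2<m<\infty$ and $\lambda\ge0$, and suppose that \eqref{close} holds on $Q_2$. Let $\cP_\lambda v=0$ in $Q_2$, with $Dv\in L_2(Q_2)$ and $|v|\le1$. Then $Dv=G'+G''$ on $Q_1$ with
\[
\|G'\|_{L_m(Q_1)}\le N,\qquad\|G''\|_{L_2(Q_1)}\le N\gamma^\nu,
\]
where $N=N(d,\delta,m)$ and $\nu=\nu(d,m)>0$.
\end{lemma}

\begin{proof}
Redefine $a$ to be $a^0$ outside $Q_2$. Choose $2=p_0<p_1<\dots<p_J=m$ with $1/p_j-1/p_{j+1}<1/(d+2)$, and let $\nu=1/2-1/p_1$. Call a function \emph{$j$-good} if it equals $G'+G''$ with $\|G'\|_2+\|G'\|_{p_j}\le N$ and $\|G''\|_2\le N\gamma^\nu$.

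We first claim that if $g$ is $j$-good with $j\ge1$, then the $L_2$-solution of $\cP_{\lambda+1}u=\dv g$ has a $j$-good gradient. For the solution $u^0$ with coefficients $a^0$, this follows from Lemma \ref{model} and the $L_2$-estimate. Since $\|a-a^0\|_{1/\nu}\le N\gamma^\nu$, H\"older's inequality gives
\[
\|D(u-u^0)\|_2\le N\|(a-a^0)Du^0\|_2\le N\gamma^\nu ,
\]
and the claim follows.

Take $\zeta_0,\dots,\zeta_J\in C_0^\infty(Q_2)$, equal to $1$ on $Q_1$, with $\zeta_j=1$ on the support of $\zeta_{j+1}$. By Caccioppoli's inequality, $\zeta_0Dv$ is $0$-good. Suppose that $\zeta_jDv$ is $j$-good, and write $\zeta=\zeta_{j+1}$. Then
\[
\cP_{\lambda+1}(\zeta v)=f_0-\dv(vaD\zeta),\qquad f_0=(\zeta+\zeta_t)v-aDv\cdot D\zeta ,
\]
and $f_0$ is $j$-good. Let $z_t-\Delta z+(\lambda+1)z=f_0$. The kernel of $f_0\mapsto Dz$ is bounded in $L_s$ for $1\le s<(d+2)/(d+1)$, uniformly in $\lambda$. By Young's inequality, $Dz$ is $(j+1)$-good. Now
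\[
\cP_{\lambda+1}(\zeta v-z)=\dv\big((a-I)Dz-vaD\zeta\big),
\]
so the claim shows that $\zeta Dv$ is $(j+1)$-good. The lemma follows by induction.
\end{proof}

\section{Weighted $L_2$-estimates}\label{s5}

In this section Assumption \ref{ass} $(\gamma)$ holds with $\gamma\le1$, and $u$ is the $L_2$-solution of $\cP_\lambda u=\dv g+f$. Write
\[
U=U[u]=|Du|+\sqrt\lambda|u|,\qquad F=|g|+\lambda^{-1/2}|f| .
\]
Let $k_0$ be the least integer with $8dr_{k_0}\le R_0$.

\begin{lemma}\label{dec}
Let $1<q\le2<m<\infty$. Suppose that, for the given $\lambda$, we have $\|U\|_q\le N_2\|F\|_q$ for all data in $L_2\cap L_q$. Then, for all data in $L_2$, the decomposition required in Lemma \ref{level} exists with
\[
V=N(\cM U+\cM_qF),\qquad W=N(\varepsilon\cM U+\cM_qF),\qquad
\varepsilon=\gamma^\nu+(\lambda R_0^2)^{-1/2},
\]
provided that $\varepsilon\le1$. Here $N=N(d,\delta,m,N_2)$.
\end{lemma}

\begin{proof}
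Let $Q\in\bC_k$, $k\ge k_0$. Move its corner to the origin and put $r=2dr_k$, so that $Q\subset Q_r$ and $4r\le R_0$. Let $w$ be the $L_2$-solution with data $(g,f)1_{Q_{4r}}$, and let $v=u-w$. Then $\cP_\lambda v=0$ in $Q_{4r}$, and
\[
(U[w])_{Q_{4r}}\le N\inf_Q\cM_qF,\qquad
\Lambda:=(U[v])_{Q_{4r}}\le N\inf_Q(\cM U+\cM_qF).
\]
We put $U[w]$ into $U_2$. It remains to split $U[v]$.

If $k=k_0$, Caccioppoli's inequality and \eqref{sup} give
\[
(U[v])_{Q_r}\le Nr^{-1}\sup_{Q_{2r}}|v|\le N(\lambda r^2)^{-1/2}\Lambda\le N\varepsilon\Lambda .
\]
So all of $U[v]$ goes into $U_2$.

If $k>k_0$, rescale so that $r=1$. By \eqref{sup}, $\sqrt\lambda|v|\le N\Lambda$ on $Q_2$. If the rescaled $\lambda$ is at least $1$, apply Lemma \ref{local} to $v$. Otherwise apply it to $e^{\lambda t}v-c$, which solves the equation with $\lambda=0$ and is bounded by $N\Lambda$ on $Q_2$ by \eqref{sup} and \eqref{poin}. In both cases $U[v]$ is bounded on $Q_1$ by the sum of a function with $L_m$-norm at most $N\Lambda$ and a function with $L_2$-norm at most $N\gamma^\nu\Lambda$. These go into $U_1$ and $U_2$ respectively.
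\end{proof}

\begin{proposition}\label{classical}
Suppose that $A_r$ has norm at most $K$ on $L_2(\omega)$ for all $r\le1$. If $\gamma=\gamma(d,\delta,K)$ is small and $\lambda\ge\lambda_0(d,\delta,K,R_0)\ge1$, then for all data in $L_2\cap L_2(\omega)$,
\[
\|U\|_{2,\omega}\le N(d,\delta,K)\|F\|_{2,\omega}.
\]
\end{proposition}

\begin{proof}
Take $q$ and $\theta$ from \eqref{Mq} and \eqref{Ainf}.

\emph{Step 1: unweighted estimates.} Let $p=q'>2$, let the data be in $L_2\cap L_p$, and put $\Phi(s)=s^2\min(s,L)^{p-2}$. Then $\int\Phi(U)<\infty$ and $\Phi(cs)\le\max(c^2,c^p)\Phi(s)$. The weak type $(1,1)$ inequality gives
\[
\int\Phi(\cM U)\le N\int U\int_0^{2U}\Phi'(s)\,\frac{ds}s\le N\int\Phi(U),
\]
with $N$ independent of $L$. Lemma \ref{dec} applies with exponent $2$ and $m=2p$. Use Lemma \ref{level} for Lebesgue measure and integrate against $\Phi'(s)\,ds$. This gives
\[
\int\Phi(U)\le N(\eta^{1/2}+\eta^{-p}\varepsilon^2)\int\Phi(U)+N\eta^{-p}\|F\|_p^p .
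\]
Choose $\eta$ small, then $\varepsilon$ small, and let $L\to\infty$. We obtain $\|U\|_p\le N\|F\|_p$. The matrix $a^{\mathsf T}(-t,x)$ also satisfies Assumption \ref{ass}. By duality, $\|U\|_q\le N\|F\|_q$ for data in $L_2\cap L_q$.

\emph{Step 2: the weight.} Lemma \ref{dec} now applies with exponent $q$ and $m=4/\theta$. Use Lemma \ref{level} for $\omega_L=\min(\omega,L)$ and integrate against $s\,ds$. By \eqref{Mq},
\[
\|U\|^2_{2,\omega_L}\le N(\eta^{\theta/2}+\eta^{-2}\varepsilon^2)\|U\|^2_{2,\omega_L}+N\eta^{-2}\|F\|_{2,\omega}^2 .
\]
The left-hand side is finite. Again choose $\eta$ and then $\varepsilon$ small, and let $L\to\infty$.
\end{proof}

\section{Mean oscillation estimates and proof of Theorem \ref{suff}}\label{s6}

Until the proof of Theorem \ref{suff}, $\omega$ is as in Proposition \ref{classical}, and $\|\cdot\|$ applied to a function means $\|\cdot\|_{2,\omega}$. By Lemma \ref{wt}, $\cT$ is bounded on $L_2(\omega)$.

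\begin{lemma}\label{sing}
Let $\Psi\in C^1(\bR^{d+1})$ satisfy $\int\Psi=0$ and
\[
|\Psi|+|D\Psi|+|\Psi_t|\le C(1+|t|)^{-3/2}1_{|x|\le1}.
\]
For $0<R'<R\le1$ put $Sg=\int_{R'}^R\Psi_r*g\,\frac{dr}r$. Then $\|Sg\|\le N(d,K,C)\|g\|$.
\end{lemma}

\begin{proof}
The hypotheses give $|\hat\Psi(\Xi)|\le N\min(\|\Xi\|^{1/2},\|\Xi\|^{-1})$ and
\[
\int_{\|X\|>2\|Y\|}|\Psi_r(X-Y)-\Psi_r(X)|\,dX\le N\min(\|Y\|/r,\ r/\|Y\|).
\]
So $S$ has a bounded multiplier and satisfies H\"ormander's condition, uniformly in $R'$ and $R$. It is therefore uniformly bounded on unweighted $L_q$ \cite{FR}, where $q$ is from \eqref{Mq}.

Let $Q$ be a dyadic cube of side $\rho$, and let $X_0\in Q$. Write $S=S'+S''$, where $S'$ contains the scales $r\le\rho$. For $r>\rho$ and $X\in Q$, the mean value theorem and \eqref{dom} give
\[
|\Psi_r*g(X)-\Psi_r*g(X_0)|\le N(\rho/r)\cT^ng(X_0).
\]
So $S''g$ oscillates on $Q$ by at most $N\cT^ng(X_0)$.

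Next let $g'=g1_{Q_{4d\rho}(X_0)}$. The $L_q$ bound gives $(|S'g'|)_Q\le N\cM_qg(X_0)$. For $r\le\rho$, we integrate $|\Psi_r|$ first in $x$ and find
\begin{align*}
(|\Psi_r*(g-g')|)_Q&\le N\rho^{-d}\int_{|s-t_0|\ge(4d\rho)^2}\int_{B_{4d\rho}(x_0)}\frac{r\,|g(s,y)|}{|s-t_0|^{3/2}}\,dy\,ds\\
&\le N(r/\rho)\cT^ng(X_0).
\end{align*}
Integrating against $dr/r$ and adding the three bounds, we obtain
\[
(|Sg-(Sg)_Q|)_Q\le\inf_QW,\qquad W=N(\cM_qg+\cT^ng).
\]
If $\rho=1$, then $S''=0$ and we even have $(|Sg|)_Q\le\inf_QW$.

Thus Lemma \ref{level} applies with $k_0=0$, $U=|Sg|$, $V=N\cM(Sg)$ and $m=4/\theta$. It gives
\[
\|Sg\|^2\le N\eta^{\theta/2}\|Sg\|^2+N\eta^{-2}\|g\|^2 .
\]
Since $|Sg|\le N\log(R/R')\cT^ng$, the left-hand side is finite. Take $\eta$ small.
\end{proof}

The next proof uses an integral representation of the kind found in \cite{BIN}.

\begin{lemma}\label{half}
Let $0<R\le1$. If $u,Du,G,G_0\in L_2(\omega)$ and $u_t=\dv G+G_0$, then
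\begin{equation}\label{h1}
\|\Dh u\|\le N\big(\|Du\|+\|G\|+R^{-1}\|u\|+R\|G_0\|\big).
\end{equation}
If $z$ is a Schwartz function with $z,z_t,\Delta z\in L_2(\omega)$, then
\begin{equation}\label{h2}
\|\Dh\Dh z\|\le N\big(\|z_t\|+\|\Delta z\|+R^{-2}\|z\|\big).
\end{equation}
Here $N=N(d,K)$.
\end{lemma}

\begin{proof}
Take $\phi\in C_0^\infty(Q_1)$, radial in $x$, with $\int\phi=1$. Put $\psi^i=x_i\phi$ for $1\le i\le d$, and $\psi^0=2t\phi$. Differentiating $\int\phi(s,y)u(t-r^2s,x-ry)\,dy\,ds$ in $r$ gives
\begin{equation}\label{rep}
\phi_{R'}*u=\phi_R*u+\int_{R'}^R\big(r\psi_r^i*D_iu+r^2\psi^0_r*u_t\big)\frac{dr}r .
\end{equation}
Since $\Dh(\psi_r)=r^{-1}(\Dh\psi)_r$, it follows that
\begin{multline*}
\Dh(\phi_{R'}*u)=R^{-1}(\Dh\phi)_R*u+\int_{R'}^R(\Dh\psi^0)_r*G_0\,dr\\
+\int_{R'}^R\big((\Dh\psi^i)_r*D_iu+(\Dh D_i\psi^0)_r*G_i\big)\frac{dr}r .
\end{multline*}
For $\psi\in C_0^\infty(Q_1)$, the kernel $\Dh\psi$ satisfies the hypotheses of Lemma \ref{sing}. So \eqref{dom} bounds the first two terms, and Lemma \ref{sing} bounds the last. As $R'\to0$ we have $\phi_{R'}*u\to u$ in $L_2(\omega)$, and weak compactness gives \eqref{h1}.

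Since $\phi$ is radial in $x$, there is $\chi\in C_0^\infty(Q_1)$ with $\psi^i=D_i\chi$. For $u=z$, the integrand in \eqref{rep} is therefore $r^2(\chi_r*\Delta z+\psi^0_r*z_t)$. For $\psi\in C_0^\infty(Q_1)$, the kernel $\Dh\Dh\psi$ is the Hilbert transform of $\psi_t$ in $t$, and it also satisfies the hypotheses of Lemma \ref{sing}. Applying $\Dh\Dh$ to \eqref{rep} gives \eqref{h2} in the same way.
\end{proof}

\begin{proposition}\label{L2w}
With $\gamma$ and $\lambda_0$ from Proposition \ref{classical}, the conclusions of Theorem \ref{suff} hold for $\cX=L_2(\omega)$.
\end{proposition}

\begin{proof}
Let $u$ be the $L_2$-solution with data in $C_0^\infty$, and let $z$ be the Schwartz solution of $z_t-\Delta z+\lambda z=h$. Apply Proposition \ref{classical} with $a=I$ to $z$ and to $D_iz$. Together with the equation, it gives
\[
\|z_t\|+\|D^2z\|+\sqrt\lambda\|Dz\|+\lambda\|z\|\le N\|h\| .
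\]
Put $u^0=\Dh z$ and $R=\lambda^{-1/2}$. By \eqref{h2}, and by \eqref{h1} for $D_iz$ and $\sqrt\lambda z$,
\[
\|\Dh u^0\|+\|Du^0\|+\sqrt\lambda\|u^0\|\le N\|h\| .
\]
The function $u-u^0$ is the $L_2$-solution of
\[
\cP_\lambda(u-u^0)=\dv\big(g+(a-I)Du^0\big)+f .
\]
Applying Proposition \ref{classical} and \eqref{h1} to it proves \eqref{est}. The space $C_0^\infty$ is dense in $L_2(\omega)$ and in $L_2(1+\omega)$. This gives existence, the estimate, and the agreement with the $L_2$-solution.

For uniqueness, let $\cP_\lambda u=0$ with $u,Du\in L_2(\omega)$. Multiply $u$ by slowly varying cutoffs and then mollify. Mollifications converge in $L_2(\omega)$ by \eqref{Mq}. We obtain $u^j\in C_0^\infty$ with $\cP_\lambda u^j=\dv g^j+f^j$, where $g^j$ and $f^j$ are bounded with compact support, and
\[
\|u^j-u\|+\|g^j\|+\|f^j\|\to0 .
\]
Proposition \ref{classical} applies to $u^j$, so $u=0$.
\end{proof}

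\begin{proof}[Proof of Theorem \ref{suff}]
For nonzero $F\in\cX$ and $F^*\in\cX'$, define
\[
v=\sum_{j\ge0}(2K)^{-j}\cT^j|F|,\qquad v^*=\sum_{j\ge0}(2K)^{-j}\cT^j|F^*| .
\]
Then $v\ge|F|$, $\|v\|_\cX\le2\|F\|_\cX$ and $\cT v\le2Kv$, and likewise for $v^*$. Both functions are locally bounded away from zero, so $\omega=v^*/v$ is a weight. The Cauchy--Schwarz inequality gives $(A_r\phi)^2\le2Kv\,A_r(\phi^2/v)$ for $r\le1$. Hence
\[
\int(A_r\phi)^2\omega\le2K\int\frac{\phi^2}vA_rv^*\le4K^2\int\phi^2\omega .
\]
So Proposition \ref{L2w} applies, with constants independent of $F$ and $F^*$. Also $\|F\|^2_{2,\omega}\le\int vv^*<\infty$.

For existence, take $F=|h|+|g|+\lambda^{-1/2}|f|$ and let $u$ be the solution in $L_2(\omega)$. It does not depend on $F^*$. Indeed, if $v_1^*$ and $v^*_2$ come from two choices, the argument above applies to the weight $(v_1^*+v_2^*)/v$. By uniqueness, the solution for that weight equals both solutions. With $\tilde U=|\Dh u|+|Du|+\sqrt\lambda|u|$, we have
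\[
\int\tilde U|F^*|\le\|\tilde U\|_{2,\omega}\Big(\int vv^*\Big)^{1/2}\le N\int vv^*\le4N\|F\|_\cX\|F^*\|_{\cX'} .
\]
Since $\cX''=\cX$, this proves \eqref{est}. If the data are in $L_2$, then $u$ is the $L_2$-solution by Proposition \ref{L2w}.

Finally, a nonzero solution $u\in H_\cX^{1/2,1}$ with zero data would contradict uniqueness in $L_2(\omega)$ for the choice $F=|u|+|Du|+|\Dh u|$.
\end{proof}

\section{Proof of Theorem \ref{nec}}\label{s7}

We assume the hypothesis of Theorem \ref{nec}. The positive constants $N$ and $c$ depend only on $d,\delta,\lambda_0,N_0$. Let
\[
\cR(h,g,f)=(\Dh u,Du,u),
\]
where $u$ is the $L_2$-solution for $\lambda=\lambda_0$. By truncation of the data and the Fatou property, $\cR$ is bounded in the norm of $\cX$ on all data in $\cX\cap L_2$.

Up to signs and the reflection $t\mapsto-t$, the $L_2$-adjoint of the solution operator is the solution operator for $a^{\mathsf T}(-t,x)$. This is true for every $\lambda$. So the hypothesis also holds for that matrix and the reflection of $\cX'$. Since $\cT$ commutes with the reflection, \emph{it suffices to prove that $\cT$ is bounded on $\cX$.}

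Fix a nonzero $\phi^0\ge0$ in $C_0^\infty((0,1))$. The definition of $\Dh$ gives
\begin{equation}\label{tail}
\Dh\phi^0(t)\ge c(1+|t|)^{-3/2}-N1_{[0,1)}(t).
\end{equation}

\begin{lemma}\label{single}
The operators $A_r$, $r\le1$, and $\bE_k$, $k\ge0$, have norm at most $N$ on $\cX$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded with compact support. Put $\lambda=\lambda_0r^{-2}$ and $b=1_{[1,2)\times B_2}$. By \eqref{aron}, the solution of $\cP_\lambda w=f$ satisfies $\lambda w\ge c\,b_r*f$. Hence $\|b_r*f\|_\cX\le N\|f\|_\cX$.

Let $\phi=\phi^0(t-1)\zeta(x)$, where $0\le\zeta\in C_0^\infty(B_2)$ and $\zeta=1$ on $B_1$. The function $u=r\phi_r*f$ is the $L_2$-solution with data $(0,-aDu,u_t+\lambda u)$, and
\[
|aDu|+\lambda^{-1/2}|u_t+\lambda u|\le Nb_r*f .
\]
So $\|(\Dh\phi)_r*f\|_\cX\le N\|f\|_\cX$. By \eqref{tail},
\[
A_rf\le N|(\Dh\phi)_r*f|+Nb_r*f .
\]
The Fatou property extends the bound for $A_r$ to all of $\cX$. The bound for $\bE_k$ follows from \eqref{dom}.
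\end{proof}

A family $\cF$ of linear operators on $\cX\cap L_2$ is \emph{$\ell_2$-bounded} if there is $C$ such that
\[
\Big\|\Big(\sum_i|S_if_i|^2\Big)^{1/2}\Big\|_\cX\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_\cX
\]
for all finite sequences $S_i\in\cF$ and $f_i$. Sums and products of such families are again $\ell_2$-bounded. So is any uniformly bounded family of multiplication operators. By the Grothendieck--Krivine theorem \cite[Theorem 1.f.14]{LT}, a single bounded operator between Banach lattices is $\ell_2$-bounded, with $C$ an absolute multiple of its norm. We apply this to the entries of $\cR$.

We also use a simple way of producing solutions. If $u,G\in C_0^\infty$ and $u_t=D_1G$, then
\begin{equation}\label{explicit}
\cR(0,\ Ge_1-aDu,\ \lambda_0u)=(\Dh u,Du,u).
\end{equation}

\begin{lemma}\label{fill}
There are $\epsilon>0$ and an $\ell_2$-bounded family $\cF$ of $L_2$-bounded operators with the following property. Let $Q\in\bC_k$, $k\ge1$, have parent $\hat Q$, and let $E\subset Q$ satisfy $|E|\ge(1-\epsilon)|Q|$. Then there are $S,\tilde S\in\cF$ with
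\[
S1_E=1_{\hat Q},\qquad\tilde S^*1_E=1_{\hat Q}.
\]
Both $\epsilon$ and the $\ell_2$-bound depend only on $d,\delta,\lambda_0,N_0$.
\end{lemma}

\begin{proof}
Let $Q$ be any cube of side at most $1$, not necessarily dyadic, and let $E\subset Q$ with $|E|\ge(1-\epsilon)|Q|$. We claim that $1_Q$ is a sum of at most $N$ functions
\begin{equation}\label{word}
m_0\cR m_1\cR m_21_E,\qquad|m_i|\le N,
\end{equation}
where $m_0$, $m_1$, $m_2$ are row-, matrix- and column-valued functions.

Let $L\ge16$ be an integer, to be fixed below. Split $Q$ into $L^{d+2}$ equal cubes, and let $Q'$ be one of them, of side $\rho$. It is enough to write $1_{Q'}$ in the form \eqref{word}. We translate and replace $u$ by $\rho^{-1}u(\rho^2t,\rho x)$. This preserves the sizes of $g$, $Du$ and $\Dh u$, and replaces $\lambda_0$ by $\rho^2\lambda_0\le\lambda_0$. So we may take $Q'=[2,3)\times B$, where $B$ is a unit cube in $\bR^d$. Let $Z=[0,1)\times3B$, where $3B$ is the concentric cube of side $3$.

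\emph{From $E$ to $Z$.} Choose $z=\pm(L/4)e_1$ so that $Q''=Q'+(0,z)\subset Q$. Then $1_{Q'}-1_{Q''}=D_1G$, where $|G|\le1$ and $G$ vanishes outside $Q\cap\{2\le t<3\}$. The solution with right-hand side $D_1(G1_E)$ is
\[
u=u'-u''-w,
\]
where $u'$, $u''$ and $w$ have right-hand sides $1_{Q'}$, $1_{Q''}$ and $D_1(G1_{Q\setminus E})$. All three vanish for $t<2$. By \eqref{aron},
\[
u'\ge0,\qquad u'\ge c\ \text{ on }(4,5)\times3B,\qquad u''\le NL^{-d}\ \text{ on }\bR\times3B .
\]
By \eqref{sup} and the energy bound $\sup_t\|w(t,\cdot)\|_2\le N\|G1_{Q\setminus E}\|_2$,
\[
\sup|w|\le N|Q\setminus E|^{1/2}+N|Q\setminus E|^{1/(d+3)}.
\]
These constants do not depend on $L$. Fix $L$ large and then $\epsilon$ small. For almost every $(t,x)\in Z$ we get
\[
\Dh u(t,x)=\frac1{\sqrt{8\pi}}\int_2^\infty\frac{u(s,x)}{(s-t)^{3/2}}\,ds\ge c .
\]
Thus $1_Z$ is a bounded function times the first component of $\cR(0,G1_Ee_1,0)$.

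\emph{From $Z$ to $Q'$.} Take $u=\phi^0(t)D_1\phi^1(x)$, where $\phi^1$ is smooth, supported inside $3B$, and $D_1\phi^1=1$ on $B$. By \eqref{explicit}, $u$ is the solution for data that are supported in $Z$ and, in the original variables, bounded by $N$. By \eqref{tail}, $\Dh u\ge c$ on $Q'$. Combining the two steps proves the claim.

Now let $Q$ be dyadic. Choose cubes $Q=Q^0\subset Q^1\subset\dots\subset Q^J=\hat Q$ with $|Q^j|\ge(1-\epsilon)|Q^{j+1}|$ and $J\le N$. Applying the claim $J+1$ times gives $S$. The same construction for $a^{\mathsf T}(-t,x)$ gives an operator built from $\cR^*$ that maps $1_E$ to $1_{\hat Q}$. Let $\tilde S$ be its adjoint. Each $S$ and $\tilde S$ is formed from $\cR$ and multiplications bounded by $N$, using a bounded number of sums and products. So these operators form an $\ell_2$-bounded family.
\end{proof}

\begin{lemma}\label{FS}
For every finite sequence $f_i\in\cX$,
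\[
\Big\|\Big(\sum_i(\Md f_i)^2\Big)^{1/2}\Big\|_\cX\le N\Big\|\Big(\sum_if_i^2\Big)^{1/2}\Big\|_\cX .
\]
\end{lemma}

\begin{proof}
Let $n\ge1$, let $\Omega$ be a finite union of cubes of $\bC_0$, and put $\Pi=1_\Omega\bE_n$. Let $\cV$ be the range of $\Pi$, which has finite dimension. By Lemma \ref{single} and Minkowski's inequality, $\Pi$ is $\ell_2$-bounded with a constant independent of $n$ and $\Omega$. By the Fatou property, it therefore suffices to treat $f_i\in\cV$. Also, $\{\Pi S:S\in\cF\}$ has an $\ell_2$-bound $C$ independent of $n$ and $\Omega$.

\emph{Step 1: weights.} Suppose that $0\le\omega\in\cV$ satisfies
\begin{equation}\label{cone}
\int(\Pi S\phi)^2\omega\le4C^2\int\phi^2\omega\qquad\text{for all }\phi\in\cV,\ S\in\cF .
\end{equation}
We show that
\begin{equation}\label{Mw}
\int(\Md\phi)^2\omega\le N_3^2\int\phi^2\omega\qquad(\phi\in\cV),
\end{equation}
where $N_3$ does not depend on $\omega$, $n$ or $\Omega$. All sets in this step are unions of cubes of $\bC_n$ contained in $\Omega$.

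For $Q$ and $E$ as in Lemma \ref{fill}, taking $\phi=1_E$ gives
\begin{equation}\label{grow}
\omega(\hat Q)\le4C^2\omega(E).
\end{equation}
The case $E=Q$ shows that on each cube of $\bC_0$, either $\omega=0$ identically or $\omega>0$ everywhere. We need only consider cubes of the second kind. On them put $\sigma=1/\omega$. With $\phi=\sigma1_{\hat Q}$, \eqref{cone} gives
\[
\sigma(\hat Q)=\int\phi\,\tilde S^*1_E=\int_E\Pi\tilde S\phi\le2C\sigma(\hat Q)^{1/2}\sigma(E)^{1/2}.
\]
So \eqref{grow} holds for $\sigma$ too.

Let $P\in\bC_k$ with $k<n$, and let $E\subset P$ with $|E|\ge|P|/2$. Consider the maximal proper dyadic subcubes $Q$ of $P$ with $|E\cap Q|\ge(1-\epsilon)|Q|$, and let $E_1$ be the union of their parents. Then $E\subset E_1$ and $\omega(E_1)\le4C^2\omega(E)$. By maximality, either $E_1=P$ or $|E|\le(1-\epsilon)|E_1|$. After a bounded number of repetitions we reach $P$. Hence $\omega(P)\le N\omega(E)$, and likewise $\sigma(P)\le N\sigma(E)$.

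Let $\mu$ be a median of $\omega$ on $P$. Using $E=P\cap\{\omega\le\mu\}$ for $\omega$ and $E=P\cap\{\omega\ge\mu\}$ for $\sigma$, we get $(\omega)_P\le N\mu$ and $(\sigma)_P\le N/\mu$. On smaller cubes $\omega$ is constant. So $\omega$ is a dyadic $A_2$ weight with a uniform constant, and Muckenhoupt's theorem gives \eqref{Mw}.

\emph{Step 2: separation.} Put $F=(\sum f_i^2)^{1/2}$ and $H=(\sum(\Md f_i)^2)^{1/2}$. Consider the convex cone in $\cV$ generated by the nonnegative functions and by
\[
4C^2\phi^2-(\Pi S\phi)^2,\qquad\phi\in\cV,\ S\in\cF .
\]
Its dual cone consists of the $\omega\ge0$ satisfying \eqref{cone}. By \eqref{Mw} and the bipolar theorem, $N_3^2F^2-H^2$ lies in its closure. Thus, for each $\tau>0$, there are finitely many $\phi_j\in\cV$ and $S_j\in\cF$ with
\[
H^2+4C^2\sum_j\phi_j^2\le N_3^2F^2+\tau^21_\Omega+\sum_j(\Pi S_j\phi_j)^2 .
\]
Take square roots and norms. With $\Lambda=\|(\sum\phi_j^2)^{1/2}\|_\cX<\infty$, we obtain
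\[
\max(\|H\|_\cX,\ 2C\Lambda)\le N_3\|F\|_\cX+\tau\|1_\Omega\|_\cX+C\Lambda .
\]
Absorbing $C\Lambda$ and letting $\tau\to0$ gives $\|H\|_\cX\le2N_3\|F\|_\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
By Lemma \ref{FS}, $\Md$ is bounded on $\cX$ and $\{\bE_k\}$ is $\ell_2$-bounded. Let $\hat A_kf$ be the convolution of $\bE_kf$ with $\kappa_{r_k}$ in the time variable. We show that $\{\hat A_k\}$ is $\ell_2$-bounded.

Let $\phi=\phi^0(t)D_1\phi^1(x)$, where now $0\ne\phi^1\in C_0^\infty((0,1)^d)$. For a function $\psi$ and a cube $Q\in\bC_k$ with corner $(t_Q,x_Q)$, write
\[
\psi^Q(t,x)=\psi\big((t-t_Q)/r_k^2,\ (x-x_Q)/r_k\big).
\]
Given a bounded $f\ge0$ with compact support, put
\[
u=r_k\sum_{Q\in\bC_k}(f)_Q\,\phi^Q,\quad\text{so that}\quad
\Dh u=\sum_{Q\in\bC_k}(f)_Q\,(\Dh\phi)^Q .
\]
By \eqref{explicit}, $u$ is the solution for data bounded pointwise by $N\bE_kf$. All cubes with the same spatial projection contribute the same factor in $x$ to $\Dh u$. So \eqref{tail} gives
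\[
\hat A_kf\le N\bE_k|\Dh u|+N\bE_kf .
\]
The $\ell_2$-boundedness of $\{\hat A_k\}$ now follows from that of $\cR$ and $\{\bE_k\}$, together with the Fatou property.

The whole argument applies, with the same constants, to every translate of the dyadic grid. Averaging $\bE_k$ over translations in $[0,1)^{d+1}$ gives convolution with $\Psi_{r_k}$, where $\Psi=(1-|t|)_+\prod_i(1-|x_i|)_+$. The corresponding averages $\bar A_k$ of $\hat A_k$ are $\ell_2$-bounded by Minkowski's inequality. Comparing kernels, we have $A_{r_k}f\le N\bar A_k^3f$ for $f\ge0$. Hence $\{A_{r_k}\}$ is $\ell_2$-bounded.

Finally, Lemma \ref{point} with $p=2$ and the Fatou property give
\[
\|\cT f\|_\cX\le N\Big\|\Big(\sum_jF_j^2\Big)^{1/2}\Big\|_\cX=N\|\Md f\|_\cX\le N\|f\|_\cX .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{weights}}\label{s8}

Lemma \ref{wt} shows that (i) and (ii) are equivalent.

For a ball $B$ of radius $r$, let
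\[
A^Bf(t,x)=1_B(x)\int\kappa_r(t-s)\fint_Bf(s,y)\,dy\,ds .
\]
By \eqref{dom}, condition (ii) implies that the $A^B$ with $r\le2$ are uniformly bounded on $L_p(\omega)$. The converse also holds, because $A_r$ is dominated by $N\sum_BA^B$ for a family of balls of radius $2r$ with bounded overlap. By H\"older's inequality in $y$, with equality for $f=\phi(t)\sigma1_B$, the norm of $A^B$ equals the best constant in
\begin{equation}\label{two}
\|\kappa_r*(\phi\sigma_B)\|_{L_p(\bR,\omega_B)}\le C\|\phi\|_{L_p(\bR,\sigma_B)}.
\end{equation}
Testing \eqref{two} and its dual on $1_I$ gives (iii).

For the converse we use the dyadic form \cite{LSUT} of Sawyer's theorem \cite{Sa}. It concerns operators $T$ with kernel $\sum_Ic_I1_I(t)1_I(s)$, where $c_I\ge0$ and $I$ runs over a dyadic grid. The norm of $\phi\mapsto T(\phi\sigma_B)$ from $L_p(\sigma_B)$ to $L_p(\omega_B)$ is at most $N(p)$ times
\[
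\sup_I\frac{\|1_IT(\sigma_B1_I)\|_{L_p(\omega_B)}}{\sigma_B(I)^{1/p}}
+\sup_I\frac{\|1_IT(\omega_B1_I)\|_{L_{p'}(\sigma_B)}}{\omega_B(I)^{1/p'}} .
\]
Now $\kappa_r(t-s)$ is comparable to $\sum_{|I|\ge r^2}r|I|^{-3/2}1_I(t)1_I(s)$, where $I$ runs over the three standard one-third shifted dyadic grids. So (iii) implies \eqref{two}, and hence (ii).

Finally, let $\omega=\|X\|^\mu$ with $-d-2<\mu<(d+2)(p-1)$. We have $A_r1_{Q_r}\ge cr^3t^{-3/2}$ on $(r^2,1)\times B_r$. So (ii) implies
\[
r^{3p+d}\int_{r^2}^1t^{(\mu-3p)/2}\,dt\le Nr^{d+2+\mu}.
\]
Letting $r\to0$ gives $\mu<3p-2$. The same argument in $L_{p'}(\sigma)$ gives $-\mu/(p-1)<3p'-2$, that is, $\mu>-p-2$.

Conversely, suppose that $-p-2<\mu<3p-2$. Then
\[
\vartheta:=\max\Big(0,\ \frac{-\mu-2}p,\ \frac{\mu-2(p-1)}p\Big)<1 .
\]
Let $B$ have radius $r$, and put $b=r+\operatorname{dist}(0,B)$. On any interval of length $r^2$ containing $t$, the means of $\omega_B$ and $\sigma_B$ are comparable to $(|t|+b^2)^{\mu/2}$ and $(|t|+b^2)^{-\mu/(2(p-1))}$. Integrating these powers and using $b\ge r$, we obtain
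\[
\Big(\fint_I\omega_B\Big)^{1/p}\Big(\fint_I\sigma_B\Big)^{1/p'}\le N(1+n)2^{\vartheta n}
\qquad\text{if }|I|=4^nr^2,\ n\ge0 .
\]
The kernel $\kappa_r(t-s)$ is at most $N\sum_{n\ge0}2^{-n}\sum_I|I|^{-1}1_I(t)1_I(s)$, where for each $n$ the intervals $I$ have length $4^nr^2$ and bounded overlap. By H\"older's inequality, \eqref{two} holds with
\[
C\le N\sum_{n\ge0}(1+n)2^{(\vartheta-1)n}<\infty .
\]
This proves (ii) and completes the proof. \qed

\end{document}
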